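\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmone}{Theorem~1}
\newtheorem*{thmtwo}{Theorem~2}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{lab}[lem]{}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\m}{{\mathfrak{m}}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Sums of squares on cylinders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a nonsingular affine real curve whose real locus is
compact. We give a short proof that every element of $\R[C][y]$ which
is nonnegative on $C(\R)\times\R$ is a sum of squares. Scheiderer and
Wenzel obtained this for polynomials with finitely many real zeros,
and for all polynomials when $C$ is the circle; they conjectured the
general case. The proof consists of two lemmas and a three-term
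identity. It also yields Marshall's strip theorem.
\end{abstract}

\maketitle

%===================================================================%

\section*{Introduction}

Marshall's strip theorem \cite{ma} says that the polynomials in
$\R[x,y]$ which are nonnegative on $[-1,1]\times\R$ are exactly those
of the form $\sigma_0+\sigma_1(1-x^2)$, with sums of squares
$\sigma_0$ and $\sigma_1$. Since the strip is unbounded, this is
covered neither by Schm\"udgen's Positivstellensatz \cite{sm} nor by
Scheiderer's theorem on compact surfaces \cite{sch:surf}. Nguyen and
Powers \cite{np} extended the result to unions of strips and to
half-strips. Escorcielo and Perrucci \cite{ep} gave proofs with degree
bounds in some special cases.

Scheiderer and Wenzel \cite{sw} adapted Marshall's method to the
cylinder $C(\R)\times\R$ over a nonsingular curve with compact real
locus. They showed that a nonnegative polynomial is a sum of squares
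if its real zero set is finite (\cite{sw} Theorem~1), or if $C$ is the
circle (\cite{sw} Theorem~2). They conjectured that neither
restriction is needed. The purpose of this note is to give a simpler
proof of their two theorems. One argument covers both, and it proves
the conjecture as well.

\begin{thmone}
Let $C$ be a nonsingular affine curve over $\R$, and suppose that
$C(\R)$ is compact. Then every $f\in\R[C][y]$ with $f\ge0$ on
$C(\R)\times\R$ is a sum of squares in $\R[C][y]$.
\end{thmone}

There is also a version with boundary. For the affine line and
$w=1-x^2$ it is the strip theorem.

\begin{thmtwo}
Let $C$ be a nonsingular affine curve over $\R$. Let $w\in\R[C]$ have
only simple zeros in $C(\R)$, and suppose that
$K=\{x\in C(\R)\colon w(x)\ge0\}$ is compact. Then every
$f\in\R[C][y]$ with $f\ge0$ on $K\times\R$ has the form
$\sigma_0+\sigma_1w$, with sums of squares $\sigma_0,\sigma_1$ in
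$\R[C][y]$.
\end{thmtwo}

Section~1 contains the proof of Theorem~1, preceded by a comparison
with the earlier method. Theorem~2 is deduced in Section~2. We do not
know of an earlier proof of the conjecture. Numbered references to
\cite{sw} follow the arXiv version.

%===================================================================%

\section{Proof of Theorem~1}

\begin{lab}\label{plan}%
The proofs in \cite{ma} and \cite{sw} start from local sums of squares
with analytic coefficients and glue them by a partition of unity. The
coefficients are then approximated by polynomials, with prescribed
order of contact at finitely many points. Finally the error is
estimated and absorbed by an explicit decomposition. To allow
infinitely many zeros one must first remove a square factor from $f$
globally. For the circle, \cite{sw} does this by a change of variable
and a computation in the divisor class group.

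We need none of these steps. We find a sum of squares $\tau$ such that
$f+\tau$ is a sum of squares and $\tau\le Nf$ for some constant $N$
(Lemma~\ref{tau}). The error $\tau$ does not have to be small. For
this reason its existence is a question of membership in a module,
which can be settled at one maximal ideal of $\R[C]$ at a time, where
unique factorization is available. The nonnegative polynomial
$Nf-\tau$ is a sum of squares up to a strictly positive factor from
$\R[C]$ (Lemma~\ref{denom}). It remains to write $f$ as a combination
of $f+\tau$, $Nf-\tau$ and $\tau$ with suitable positive coefficients.

Several ingredients have earlier sources. Lemma~\ref{denom} is a
standard valuation argument, compare \cite{sch:tams} Lemma~1.8.
Removing a square factor and bounding the rest from below by a product
with separated variables is Marshall's idea, and the use of the
\L ojasiewicz inequality for this bound is taken from \cite{sw}
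Lemmas 1.5 and~1.6. The module $M^2$ below is analogous to the squares
of ideals in \cite{bss} Section~5. Choosing strictly positive
coefficients by approximation is a device familiar from \cite{kms}
Lemma~2.1 and from the local-global principle of \cite{sch:surf}.
\end{lab}

\begin{lab}\label{tools}%
Besides the Weierstrass approximation theorem we use four classical
results.
\begin{itemize}
\item[(a)]
(Artin, see \cite{bcr} Section~6.1.) If $W$ is an irreducible affine
$\R$-variety and $f\in\R[W]$ is nonnegative on $W(\R)$, then $f$ is a
sum of squares in the function field $\R(W)$.
\item[(b)]
(Cassels \cite{ca}.) Let $F$ be a field of characteristic $\ne2$. An
element of $F[y]$ that is a sum of squares in $F(y)$ is a sum of
squares in $F[y]$.
\item[(c)]
(\L ojasiewicz, see \cite{bcr} Corollary~2.6.7.) Let $\varphi,\psi$ be
continuous semi-algebraic functions on a compact semi-algebraic set,
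such that $\psi$ vanishes wherever $\varphi$ does. Then
$|\psi|^k\le N|\varphi|$ for some integer $k\ge1$ and some real $N>0$.
\item[(d)]
(Schm\"udgen \cite{sm} Corollary~3.) If $W$ is an affine $\R$-variety
with $W(\R)$ compact, then every element of $\R[W]$ that is strictly
positive on $W(\R)$ is a sum of squares in $\R[W]$.
\end{itemize}
The proof in \cite{sw} relies on the refinement of (d) to nonnegative
functions on nonsingular curves \cite{sch:mz}. Here that refinement is
not assumed; it is the case $\deg_y(f)=0$ of Theorem~1.
\end{lab}

\begin{lab}\label{setup}%
Let $C$ be as in Theorem~1, and write $A=\R[C]$ and $X=C(\R)$. Let
$\Sigma$ be the set of sums of squares in $A[y]$. Since $A$ is the
direct product of the coordinate rings of the irreducible components
of $C$, we may assume that $C$ is irreducible. If $X$ is empty, then
$-1\in\Sigma$ by the real Nullstellensatz, and
$4f=(f+1)^2-(f-1)^2$ shows that $\Sigma=A[y]$. So we assume that $X$
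is not empty.

Let $F$ be the field of fractions of $A$. The localizations of $A$ at
maximal ideals are discrete valuation rings. The set $X$ has no
isolated points, and a nonzero element of $A$ has finitely many zeros.
Hence a nonzero element of $A[y]$ is nonzero on a dense subset of
$X\times\R$. Inequalities between elements of $A[y]$ are always meant
pointwise on $X\times\R$.
\end{lab}

\begin{lem}\label{denom}%
Let $f\in A[y]$ with $f\ge0$. There is $s\in A$ with $s>0$ and
$s^2f\in\Sigma$.
\end{lem}

\begin{proof}
By \ref{tools}(a) and (b) we have $f=\sum_ip_i^2$ with $p_i\in F[y]$.
Suppose that a coefficient of some $p_i$ has a pole at $x\in X$. Let
$e>0$ be the largest pole order at $x$ among all the coefficients, and
let $\pi$ be a uniformizer at $x$. Evaluating
$\pi^{2e}f=\sum_i(\pi^ep_i)^2$ at $x$ gives polynomials in $\R[y]$,
not all zero, whose squares add up to zero. This is impossible.
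Therefore the ideal $\{a\in A\colon ap_i\in A[y]\text{ for all }i\}$
has no zero in $X$. Let $s$ be the sum of the squares of finitely many
generators of this ideal. Then $s>0$ and
$s^2f=\sum_i(sp_i)^2\in\Sigma$.
\end{proof}

\begin{lem}\label{tau}%
Let $f\in A[y]$ with $f\ge0$. There are $\tau\in\Sigma$ and a real
number $N>0$ such that $f+\tau\in\Sigma$ and $\tau\le Nf$.
\end{lem}

\begin{proof}
We may assume $f\ne0$. The set
$$M\>=\>\{p\in A[y]\colon p^2\le Nf\text{ for some real }N>0\}$$
is an $A$-module, because $(p+q)^2\le2p^2+2q^2$ and because the
elements of $A$ are bounded on $X$. Let $M^2$ be the $A$-module of
finite sums of products $pq$ with $p,q\in M$. It suffices to show
$f\in M^2$. Indeed, if $f=\sum_ip_iq_i$ with $p_i,q_i\in M$, then
$\tau=\frac14\sum_i(p_i-q_i)^2$ is bounded by a constant multiple of
$f$, and $f+\tau=\frac14\sum_i(p_i+q_i)^2$.

Suppose that $f\notin M^2$. Then the ideal
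$J=\{a\in A\colon af\in M^2\}$ is contained in a maximal ideal $\m$
of~$A$. By Lemma~\ref{denom} we can write $s^2f=\sum_ir_i^2$ with
$s>0$ and $r_i\in A[y]$. Each $r_i$ lies in $M$, since
$r_i^2\le s^2f$. Thus $s^2\in J\subseteq\m$, and so $\m$ is not the
ideal of a point of~$X$.

In the unique factorization domain $A_\m[y]$, write $f$ as a square
times a squarefree element. The latter remains squarefree in the
localization $F[y]$. Clearing denominators, we get
\begin{equation}\label{factor}
a^2f=g^2h,\qquad a\in A\setminus\m,\quad g,h\in A[y],\quad
h\text{ squarefree in }F[y].
\end{equation}
We have $h\ge0$, since this holds on the dense set where $g\ne0$. As
$h$ is separable over $F$, there is a finite set $Z\subseteq X$ such
that, for $x\in X\setminus Z$, the polynomial $h(x,\cdot)\in\R[y]$ has
degree $\deg_y(h)$ and no multiple root. Being nonnegative, it then
has no real root. In particular $\deg_y(h)=2n$ is even. Write
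$h=\sum_{j=0}^{2n}h_jy^j$ with $h_j\in A$. On the compact set
$X\times\{(u,v)\in\R^2\colon u^2+v^2=1\}$, the function
$$H(x,u,v)\>=\>\sum_{j=0}^{2n}h_j(x)\,u^jv^{2n-j}$$
can vanish only where $x\in Z$.

For each point of $Z$ choose an element of $A\setminus\m$ that
vanishes there, and let $b\in A\setminus\m$ be the product of these
elements. By \ref{tools}(c), after replacing $b$ by a power, we have
$b^2\le N|H|$ for some $N>0$. At $(u,v)=(y,1)/\sqrt{1+y^2}$ this reads
$b^2(1+y^2)^n\le Nh$. Consequently
$$(bgy^i)^2\>\le\>Ng^2h\>=\>Na^2f\qquad(0\le i\le n),$$
so $bgy^i\in M$ for $0\le i\le n$. Taking products gives
$(bg)^2y^j\in M^2$ for $0\le j\le2n$, and therefore
$$(ab)^2f\>=\>\sum_{j=0}^{2n}h_j\,(bg)^2y^j\>\in\>M^2.$$
So $(ab)^2\in J\subseteq\m$, which contradicts $a,b\notin\m$.
\end{proof}

\begin{lab}\label{end1}%
\emph{Proof of Theorem~1.} Let $f\in A[y]$ with $f\ge0$, and take
$\tau$ and $N$ from Lemma~\ref{tau}. Lemma~\ref{denom}, applied to
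$Nf-\tau$, gives $s\in A$ with $s>0$ and $s^2(Nf-\tau)\in\Sigma$. By
Weierstrass approximation, choose $c\in A$ so close on $X$ to the
continuous function $(N+\frac12)^{-1/2}s^{-1}$ that $t=c^2s^2$
satisfies
$$\frac1{N+1}\><\>t\><\>\frac1N.$$
Then $t(Nf-\tau)\in\Sigma$. The elements $1-Nt$ and $(N+1)t-1$ of $A$
are strictly positive on $X$, so they lie in $\Sigma$ by
\ref{tools}(d). Hence
$$f\>=\>(1-Nt)\,(f+\tau)\>+\>t\,(Nf-\tau)\>+\>
\bigl((N+1)t-1\bigr)\,\tau$$
lies in $\Sigma$.
\qed
\end{lab}

\begin{rem}\label{sing}%
Nonsingularity at the nonreal points of the irreducible curve $C$ was
used only to obtain \eqref{factor}. So let $C$ be an irreducible
affine curve for which $C(\R)$ is compact and consists of nonsingular
points. The proof shows that a nonzero $f\ge0$ is a sum of squares,
provided that it has a factorization \eqref{factor} for every maximal
ideal $\m$.

Moreover, squarefreeness served only to ensure that $h(x,\cdot)$ has
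no real root for all but finitely many $x\in X$. If $f$ has finitely
many real zeros, one can therefore skip the factorization and take
$a=g=1$, $h=f$. This recovers the extension noted in \cite{sw}
Remark~1.17 for such curves.
\end{rem}

%===================================================================%

\section{Proof of Theorem~2}

We pass to a double cover, as in the proof of \cite{sw}
Corollary~1.19.

\begin{lab}\label{end2}%
\emph{Proof of Theorem~2.} We may assume that $C$ is irreducible and
$f\ne0$. Write $A=\R[C]$ and $F=\R(C)$. If $w$ is a square in $F$, it
is a square in the normal domain $A$. Then $K=C(\R)$, and Theorem~1
applies.

Otherwise $A'=A[z]/(z^2-w)$ is the coordinate ring of an irreducible
curve $C'$. Its real locus is compact and projects onto $K$, so
$f\ge0$ on $C'(\R)\times\R$. At each real point of $C'$ we have
$z\ne0$ or $dw\ne0$, so these points are nonsingular. Let $\m'$ be a
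maximal ideal of $A'$, and let $\m$ be the maximal ideal $\m'\cap A$
of $A$. Since $C$ is nonsingular, unique factorization in $A_\m[y]$
gives an identity \eqref{factor}. In it we have $a\notin\m'$, and $h$
remains squarefree over $\R(C')$ because it is separable. By
Remark~\ref{sing}, $f$ is a sum of squares in $A'[y]$, say
$f=\sum_i(p_i+q_iz)^2$ with $p_i,q_i\in A[y]$. Comparing components in
$A'[y]=A[y]\oplus A[y]z$ gives $f=\sum_ip_i^2+w\sum_iq_i^2$.
\qed
\end{lab}

\begin{rem}
For the strip, $C'$ is the circle, so Theorem~1 applies to it
directly. In general, every compact semi-algebraic set
$K\subseteq C(\R)$ without isolated points is described by some $w$ as
in Theorem~2, see \cite{sw}~1.18. A preorder of $\R[C]$ that contains
all functions nonnegative on $K$ contains this $w$. Hence \cite{sw}
Corollary~1.19 also holds without its hypothesis on the zeros of~$f$.
\end{rem}

%===================================================================%

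\end{document}
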